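\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lo}{\mathcal{L}_0}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The {\L}ojasiewicz exponent and the monodromy]{The {\L}ojasiewicz exponent and the eigenvalues of the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the \L ojasiewicz exponent of an isolated hypersurface singularity is $r/b$ in lowest terms, then at least $r$ vertices of some regular $(r+b)$-gon are eigenvalues of the monodromy. This restricts the exponent in terms of the topological type, in every dimension and without non-degeneracy. We also bound the whole Jacobian Newton polygon by the monodromy, and answer Teissier's constancy question positively for large classes of degenerate singularities. On the other hand, the Milnor number of a generic plane section can vary by an arbitrarily large factor in a $\mu$-constant family of surfaces.
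\end{abstract}
\maketitle

\section{Introduction}

Let $f:(\C^n,0)\to(\C,0)$, $n\geq2$, be an \emph{isolated singularity}, that is, a holomorphic germ with an isolated critical point at $0$. Its \emph{\L ojasiewicz exponent} $\Lo(f)$ is the least $\theta$ for which
\[
|\nabla f(z)|\geq \mathrm{const}\cdot|z|^{\theta}
\]
near $0$, with a positive constant. It is a rational number, and $\Lo(f)\geq1$.

B.~Teissier \cite{Tei77} showed that $\Lo(f_t)\geq\Lo(f_0)$ for small $t$ whenever the Milnor number $\mu(f_t)$ is constant (see also \cite{Plo10}), and he asked whether equality holds. Behind this lies a wider question: what does the topological type of $f$ say about $\Lo(f)$? Positive answers have come from classes in which a formula for the exponent is available: plane curves, semi-quasihomogeneous germs \cite{Brz15}, and non-degenerate deformations of surfaces, treated by S.~Brzostowski, T.~Krasi\'nski and G.~Oleksik \cite{BKO21}. For arbitrary $f$, B.~Sigur\dh sson \cite{Sig25} computes $\Lo(f)$ from an embedded resolution that dominates the blow-up of the origin. Such a resolution contains more than topological information. Indeed, according to \cite{OAI26}, even the multiplicity is not a topological invariant, although it is constant in $\mu$-constant families \cite{FP24}.

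Here we relate the exponent of an arbitrary isolated singularity to a topological invariant, the set of eigenvalues of its monodromy. By a \emph{regular $a$-gon} we mean a set $\{\lambda\in\C:\lambda^a=\omega\}$ with $|\omega|=1$.

\begin{theorem}\label{gon}
Let $f$ be an isolated singularity and write $\Lo(f)=r/b$ in lowest terms. There is a regular $(r+b)$-gon at least $r$ of whose vertices are eigenvalues of the monodromy of $f$.
\end{theorem}

The model case is $A_r$, whose eigenvalues are all but one of the vertices of a regular $(r+1)$-gon. For every $b$ there are infinitely many examples in which the number $r$ is attained.

The classical topological bound is $\Lo(f)\leq\mu(f)$. By Theorem \ref{gon}, even the numerator of $\Lo(f)$ is at most the number of \emph{distinct} eigenvalues. There is also an arithmetic restriction: unless $f$ is a Morse function, $\Lo(f)+1=N/j$, where $j$ is an integer and $N$ is the order of the semisimple part of the monodromy.

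Theorem \ref{gon} is the extreme case of Theorem \ref{main}, which concerns all the polar invariants of $f$. In Section \ref{def} we deduce that $\Lo$ is constant in every $\mu$-constant deformation of many suspensions $g+w^N$, with $g$ arbitrary, and of many members of Iomdin series. We also show there that the topological type does not determine the multiplicity of the polar curve, even up to a bounded factor.

The proof uses the polar filtration of the Milnor fibre and the carrousel, both due to L\^e \cite{Le73a,Le75}. Their effect on the monodromy was studied by Gabrielov \cite{Gab79}, who built distinguished bases out of chains of cycles shifted by the monodromy, and by Siersma \cite{Sie90} and Tib\u ar \cite{Tib93}. A filtered complex of the same kind is used in \cite{Sig25}. The carrousel produces complete regular polygons of eigenvalues, but only on relative homology groups, where they may cancel against the homology of a hyperplane section. The step we add is a bound on this cancellation that involves only the outer branches of the polar curve (Proposition \ref{cancel}).

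\section{The Jacobian Newton polygon of a singularity}

Let $\ell$ be a generic linear form. The \emph{polar curve} $\Gamma$ is the critical locus of $\Phi=(\ell,f)$. It is a reduced curve. Group its branches according to the value of $\ord f/\ord\ell$, and write the values that occur as fractions in lowest terms,
\[
2\leq \frac{a_1}{b_1}<\dots<\frac{a_s}{b_s}.
\]
Let $\Gamma_i$ be the union of the branches with value $a_i/b_i$. Define $m_i$ and $e_i$ by the intersection numbers
\[
m_i=(\Gamma_i\cdot\{\ell=0\})_0,\qquad e_i+m_i=(\Gamma_i\cdot\{f=0\})_0,
\]
and put $g_i=\gcd(e_i,m_i)$. Then
\begin{equation}\label{gcd}
m_i=g_ib_i,\qquad e_i=g_i(a_i-b_i).
\end{equation}
The numbers $e_i/m_i$ are the \emph{polar invariants} of $f$. The \emph{Jacobian Newton polygon} has one edge of length $e_i$ and height $m_i$ for each $i$.

\begin{theorem}[\cite{Tei73,Tei77}]\label{teissier}
One has
\[
\sum_i e_i=\mu(f),\qquad \sum_i m_i=\mu^{(n-1)}(f),\qquad \Lo(f)=e_s/m_s,
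\]
where $\mu^{(n-1)}(f)$ is the Milnor number of $f|_{\ell=0}$.
\end{theorem}

Homology will have complex coefficients. We denote by $\Delta_f(T)$ the characteristic polynomial of the monodromy on the middle homology of the Milnor fibre. Its roots, which are roots of unity, will be called the \emph{eigenvalues of $f$}. The polynomial $\Delta_f$ depends only on the embedded topological type of $\{f=0\}$ \cite{Le73b}, and it is constant in $\mu$-constant families in every dimension \cite{LR76}.

We recall the polar filtration. Choose a small closed ball $B$ about $0$, then a small $C>0$, then a small $\eta>0$, and put
\[
X=B\cap\{|\ell|\leq\eta,\ |f|\leq C\}.
\]
By \cite{Le73a,Le75} the following hold.
\begin{enumerate}[(a)]
\item The origin is the only critical point of $f$ in $X$. The map $\Phi|_{\partial B}$ is a submersion along $X\cap\partial B$. The set $\Gamma\cap X$ meets neither $\partial B$ nor $\{|f|=C\}$.
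\item The Milnor tube $X\cap\{\ell=0\}$ of $f|_{\ell=0}$ is contractible.
\item For small $c>0$, the restriction of $f$ to $X\cap\{|f|=c\}$ is equivalent to the Milnor fibration.
\end{enumerate}
Along a branch of $\Gamma_i$, the ratio $d\log\ell/d\log f$ tends to $b_i/a_i$, and $\ell^{a_i}/f^{b_i}$ has a finite non-zero limit. So for small $\eta$ we also have:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $\operatorname{Re}(d\log\ell/d\log f)>0$ on $\Gamma\cap X\setminus\{0\}$.
\item For each $i$ there is $\theta_i$ such that $\arg(\ell^{a_i}/f^{b_i})\not\equiv\theta_i \pmod{2\pi}$ on $\Gamma_i\cap X\setminus\{0\}$.
\end{enumerate}

Put $\gamma_0=1$, and for $0<i<s$ choose $\gamma_i$ with $b_{i+1}/a_{i+1}<\gamma_i<b_i/a_i$. Set $\rho_i=c^{\gamma_i}$ for $i<s$ and $\rho_s=\eta$. On $\Gamma_j$ the quantities $|f|$ and $|\ell|^{a_j/b_j}$ are comparable. Hence for small $c$ we have $\rho_0<\dots<\rho_s$ and, inside $X$,
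\begin{gather}
\rho_{j-1}<|\ell|<\rho_j\quad\text{on }\Gamma_j\cap\{|f|=c\},\label{sep1}\\
\text{on }\Gamma_j\cap\{|\ell|=\rho_i\}:\qquad |f|>c\ \text{ if } j\leq i,\qquad |f|<c\ \text{ if } j>i.\label{sep2}
\end{gather}
For $|w|=c$ define
\[
F_i(w)=X\cap\{f=w,\ |\ell|\leq\rho_i\},\qquad F_i=F_i(c).
\]
By (a), \eqref{sep1} and Ehresmann's theorem, the filtered manifolds with corners $F_0(w)\subset\dots\subset F_s(w)$ form a locally trivial family over the circle $|w|=c$. Thus the monodromy $h$ acts on the homology sequences of all pairs and triples formed from the $F_i$. The last space $F_s$ is the Milnor fibre.

We shall repeatedly use the basic fact of Lefschetz theory. Suppose a holomorphic function on an $(n-1)$-dimensional manifold is a proper fibration over a planar region, apart from finitely many interior Morse points. If a subregion is enlarged without changing its homotopy type, then its preimage acquires, up to homotopy, one $(n-1)$-cell (a thimble) for each new critical point. Since $\Gamma$ is reduced, this applies to two functions:
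\begin{itemize}
\item $\ell$ on $F_s(w)$, which has $e_j+m_j$ Morse points on $\Gamma_j$;
\item $f$ on $X\cap\{\ell=\rho_i\}$, which has $m_j$ Morse points on $\Gamma_j$.
\end{itemize}

\section{The main result}

\begin{theorem}\label{main}
Let $f$ be an isolated singularity. There are monic polynomials $P_1,\dots,P_s$, with $\deg P_j=g_j$ and $P_j(0)\neq0$, such that for every $i=1,\dots,s$
\[
\deg\,\gcd\Bigl(\Delta_f(T),\ \prod_{j=i}^{s}P_j(T^{a_j})\Bigr)\ \geq\ e_i+\dots+e_s .
\]
\end{theorem}

Two auxiliary facts are needed. The first is the homological form of L\^e's carrousel.

\begin{proposition}\label{carrousel}
For $1\leq i\leq s$, the homology of $(F_i,F_{i-1})$ is concentrated in degree $n-1$ and has dimension $e_i+m_i$. The characteristic polynomial of $h$ on it has the form $P_i(T^{a_i})$, where $\deg P_i=g_i$ and $P_i(0)\neq0$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{sep1} by Lefschetz theory. Write $a=a_i$, $b=b_i$ and $w=ce^{\sqrt{-1}\tau}$. The $a$ rays
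\[
\arg u=\frac{\theta_i+b\tau+2\pi k}{a},\qquad k\in\mathbb Z/a,
\]
cut the annulus $\rho_{i-1}\leq|u|\leq\rho_i$ into closed sectors $S_k(\tau)$. Let $I_k(\tau)$ be the inner arc of $S_k(\tau)$. By (e) and \eqref{sep1}, the boundaries of the sectors contain no critical value of $\ell|_{F_s(w)}$. Consequently the pairs
\[
\bigl(F_s(w)\cap\ell^{-1}S_k(\tau),\ F_s(w)\cap\ell^{-1}I_k(\tau)\bigr)
\]
form trivial families over $\tau\in\mathbb R$.

Let $W_k\subset H_{n-1}(F_i,F_{i-1})$ be the image of the homology of the $k$-th pair at $\tau=0$. Each critical value can be joined to the inner circle inside its own sector, and the resulting thimbles form a basis. Hence
\[
H_{n-1}(F_i,F_{i-1})=\bigoplus_{k\in\mathbb Z/a}W_k .
\]
Since $S_k(2\pi)=S_{k+b}(0)$, we have $h(W_k)=W_{k+b}$. As $\gcd(a,b)=1$, the map $h$ permutes the summands in a single cycle. So each has dimension $(e_i+m_i)/a=g_i$, and the characteristic polynomial of $h$ is $\det(T^a-h^a|_{W_0})$.
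\end{proof}

The obvious bound for $\dim\widetilde H_{n-2}(F_i)$ is $m_1+\dots+m_s$. It is too weak for our purpose, because $m_1$ may be much larger than $e_s$. The second fact removes the inner branches from this bound.

\begin{proposition}\label{cancel}
For $0\leq i<s$ one has $\dim\widetilde H_{n-2}(F_i)\leq m_{i+1}+\dots+m_s$.
\end{proposition}

\begin{proof}
Put $\rho=\rho_i$ and $Z=X\cap\{\ell=\rho\}$. Choose a proper closed arc $A$ of the unit circle whose interior contains $v/|v|$ for every critical value $v$ of $f|_Z$. Set
\[
\Omega=\{w: c\leq|w|\leq C,\ w/|w|\in A\},\qquad
Y=X\cap\{|\ell|\leq\rho,\ f\in\Omega\},\qquad Y'=Y\cap Z .
\]
Fix $w_0\in cA$. We may replace $F_i$ by the diffeomorphic space $F_i(w_0)$.

\emph{Step 1: the inclusion $F_i(w_0)\subset Y$ is a homotopy equivalence.} We construct a smooth real vector field $\xi$ near $Y$ such that
\[
df(\xi)=-f,\qquad \xi\text{ is tangent to }\partial B,\qquad d\log|\ell|(\xi)<0\ \text{ where }|\ell|=\rho .
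\]
These conditions are convex, so it suffices to satisfy them locally. Away from $\Gamma$, property (a) allows us to solve $df(\xi)=-f$, $d\ell(\xi)=-\ell$ with $\xi$ tangent to $\partial B$. A point of $\Gamma\cap Y$ is interior to $B$ and has $df\neq0$; near it take any solution of $df(\xi)=-f$. At that point the covectors $d\ell$ and $df$ are proportional, and their ratio can be computed along $\Gamma$. By (d),
\[
d\log|\ell|(\xi)=-\operatorname{Re}\frac{d\log\ell}{d\log f}<0
\]
at the point, and therefore nearby.

The flow of $\xi$ preserves $\arg f$ and decreases $\log|f|$ at unit speed. A trajectory cannot leave $Y$ before it reaches $|f|=c$. So $Y$ deformation retracts onto $\bigcup_{w\in cA}F_i(w)$, which is a trivial bundle over an arc. This proves the claim.

\emph{Step 2: the map $\widetilde H_{n-2}(Y')\to\widetilde H_{n-2}(Y)$ is onto.} Up to homotopy, $F_i(w_0)$ is obtained from the regular fibre $F'=X\cap\Phi^{-1}(\rho,w_0)$ by attaching $(n-1)$-cells. By Step 1, the map $\widetilde H_{n-2}(F')\to\widetilde H_{n-2}(Y)$ is therefore onto. It factors through $\widetilde H_{n-2}(Y')$, because $F'\subset Y'$.

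\emph{Step 3: $\dim\widetilde H_{n-2}(Y')=m_{i+1}+\dots+m_s$.} By (a), the slices $X\cap\{\ell=u\}$ form a locally trivial family over $|u|\leq\eta$. Hence $Z$ is contractible by (b). The set $\Omega$ is a topological disc in $\{|w|\leq C\}$. By \eqref{sep2}, the critical points of $f|_Z$ with values outside $\Omega$ are exactly those on $\Gamma_{i+1}\cup\dots\cup\Gamma_s$. Thus $Z$ is obtained from $Y'$ by attaching $m_{i+1}+\dots+m_s$ cells of dimension $n-1$, and $\widetilde H_{n-2}(Y')\cong H_{n-1}(Z,Y')$ has the stated dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the polynomials $P_j$ of Proposition \ref{carrousel}. By the homology sequences of triples, $W=H_{n-1}(F_s,F_{i-1})$ has dimension $\sum_{j\geq i}(e_j+m_j)$, and the characteristic polynomial of $h$ on $W$ is $\prod_{j\geq i}P_j(T^{a_j})$. Consider the equivariant exact sequence
\[
H_{n-1}(F_s)\longrightarrow W\longrightarrow\widetilde H_{n-2}(F_{i-1}).
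\]
By Proposition \ref{cancel}, the image $U$ of the first map has codimension at most $\sum_{j\geq i}m_j$ in $W$. So $\dim U\geq\sum_{j\geq i}e_j$. As $U$ is both a quotient of $H_{n-1}(F_s)$ and a subspace of $W$, the characteristic polynomial of $h|_U$ divides both polynomials in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gon}]
By Theorem \ref{teissier} and \eqref{gcd}, we have $b=b_s$, $r+b=a_s$ and $e_s=g_sr$. Write
\[
P_s(T^{a_s})=\prod_{k=1}^{g_s}(T^{a_s}-\omega_k),\qquad \omega_k\neq0 .
\]
Theorem \ref{main} with $i=s$ gives a common divisor of this product and $\Delta_f$ of degree at least $g_sr$. Write it as $\prod_kQ_k$, with $Q_k$ dividing $T^{a_s}-\omega_k$. Some $Q_k$ has degree at least $r$. Its roots are distinct eigenvalues of $f$, and they satisfy $\lambda^{a_s}=\omega_k$.
\end{proof}

\begin{example}
Let $k>b\geq1$ be coprime and $f=x^{b+1}+xy^k$. The polar curve is a single branch, on which $\ord x=k$, $\ord y=b$ and $\ord f=k(b+1)$. Hence $\mu(f)=k(b+1)-b$, and $\Lo(f)=\mu(f)/b$ in lowest terms. Here $r=\mu(f)$, so the number $r$ in Theorem \ref{gon} cannot be increased.
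\end{example}

Let $N(f)$ denote the least common multiple of the orders of the eigenvalues of $f$.

\begin{corollary}\label{order}
If $\Lo(f)>1$, then the numerator of $\Lo(f)+1$ divides $N(f)$. In other words, $\Lo(f)=N(f)/j-1$ for a positive integer $j$.
\end{corollary}

\begin{proof}
Since $r>b$, more than half of the vertices of the polygon are eigenvalues. Two of these are adjacent, and their ratio has order $r+b$.
\end{proof}

Next we bound the whole polygon. List the polar invariants in decreasing order as $L_1\geq\dots\geq L_{\mu^{(n-1)}}$, with $e_i/m_i$ repeated $m_i$ times; thus $L_1=\Lo(f)$. Let $\delta_k$ be the number of distinct eigenvalues of multiplicity at least $k$. Both sequences have sum $\mu(f)$.

\begin{corollary}\label{dominance}
For every $i$,
\[
e_i+\dots+e_s\leq\delta_1+\dots+\delta_{\kappa},\qquad\text{where }\kappa=g_i+\dots+g_s .
\]
In particular, $L_1+\dots+L_k\leq\delta_1+\dots+\delta_k$ for $1\leq k\leq\mu^{(n-1)}(f)$.
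\end{corollary}

\begin{proof}
The polynomial $\prod_{j\geq i}P_j(T^{a_j})$ is a product of $\kappa$ polynomials with simple roots. So the greatest common divisor in Theorem \ref{main} has degree at most
\[
\sum_\lambda\min(\operatorname{mult}_\lambda\Delta_f,\kappa)=\delta_1+\dots+\delta_\kappa .
\]
As $g_j\leq m_j$, the second inequality follows for $k=m_i+\dots+m_s$, and it is trivial for $k=0$. Between these values its left side is linear in $k$ and its right side is concave.
\end{proof}

\section{Deformations with constant Milnor number}\label{def}

The bounds above are the same for all members of a $\mu$-constant family, while Teissier's semicontinuity theorem prevents the exponent from dropping. So the exponent is constant as soon as $f_0$ attains one of them.

\begin{corollary}\label{susp}
Let $g$ be any isolated singularity, let $N\geq2$ be a multiple of $N(g)$, and let $f_0=g(z)+w^N$. Then $\Lo(f_t)=N-1$ for small $t$, in every $\mu$-constant deformation $(f_t)$ of $f_0$.
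\end{corollary}

\begin{proof}
The $w$-axis shows that $\Lo(f_0)\geq N-1$, so $\Lo(f_t)\geq N-1$. By \cite{ST71}, the eigenvalues of $f_0$ are products of eigenvalues of $g$ with $N$-th roots of unity. Hence $N(f_t)=N(f_0)$ divides $N$, and Corollary \ref{order} gives $\Lo(f_t)\leq N-1$.
\end{proof}

Theorem \ref{gon} also tolerates eigenvalues of other orders. Call a subset of $\C^*$ \emph{polygon-free} if it contains no regular $k$-gon with $k\geq2$.

\begin{proposition}\label{crit}
Let $S$ be a polygon-free set with $\sigma$ elements. Suppose that $\lambda^N\in S$ for all but at most $\nu$ of the distinct eigenvalues $\lambda$ of $f$. If $N\geq(\sigma+1)(\nu+1)$, then $\Lo(f)\leq N-1$.
\end{proposition}

\begin{proof}
Suppose that $\Lo(f)+1=a/b>N$, in lowest terms. Then $a$ does not divide $N$. So $\lambda\mapsto\lambda^N$ maps the $a$-gon of Theorem \ref{gon} onto a regular $k$-gon with $k\geq2$, and all its fibres have $a/k$ elements. At least $\max(1,k-\sigma)\geq k/(\sigma+1)$ vertices of the $k$-gon lie outside $S$. Hence at least $a/(\sigma+1)$ vertices of the $a$-gon have their $N$-th power outside $S$. At most $\nu$ of these are eigenvalues, and at most $b$ are not. Thus $a/(\sigma+1)\leq\nu+b\leq(\nu+1)b$. This gives $a/b\leq N$, a contradiction.
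\end{proof}

Now let $g$ have a one-dimensional critical locus with reduced branches $\Sigma_j$, and let $\ell$ be a generic linear form. Put $d_j=(\Sigma_j\cdot\{\ell=0\})_0$. Let $H_j$ and $V_j$ be the horizontal and vertical monodromies on the vanishing homology of the singularity transversal to $\Sigma_j$. Siersma's theorem \cite{Sie90} states that for large $N$ and small $\varepsilon\neq0$ the germ $g+\varepsilon\ell^N$ is an isolated singularity and
\begin{equation}\label{siersma}
\Delta_{g+\varepsilon\ell^N}(T)=R(T)\prod_j\det\bigl(T^{Nd_j}-V_jH_j^{Nd_j}\bigr),
\end{equation}
where the rational function $R$ does not depend on $N$. Put
\[
S_N=\{\omega:\ \omega^{d_j}\text{ is an eigenvalue of }V_jH_j^{Nd_j}\text{ for some }j\}.
\]

\begin{corollary}\label{iomdin}
For all sufficiently large $N$ such that $S_N$ is polygon-free, every $\mu$-constant deformation $(f_t)$ of $f_0=g+\varepsilon\ell^N$ has $\Lo(f_t)=N-1$ for small $t$.
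\end{corollary}

\begin{proof}
On $\Sigma_j$ we have $|\nabla f_0|\leq\mathrm{const}\cdot|z|^{N-1}$. So $\Lo(f_t)\geq\Lo(f_0)\geq N-1$. The size of $S_N$ and the number of zeros of $R$ are bounded independently of $N$. By \eqref{siersma}, Proposition \ref{crit} applies to every $f_t$.
\end{proof}

For instance, if the critical locus of $g$ is a smooth curve with transversal type $A_1$, then $S_N$ is a single point. In that case the conclusion holds for all large $N$, however degenerate $g$ is at the origin.

Corollary \ref{dominance} is one-sided, and this cannot be avoided. Brian\c con and Speder \cite{BS75} showed that the height $\mu^{(n-1)}$ of the Jacobian Newton polygon may jump in a $\mu$-constant family. We show that it may jump by an arbitrarily large factor. The construction is built around the curves $(t\tau,\tau^p,\tau^{p+1})$. Families of space curves with jumping multiplicity, such as J.~P.~Henry's, are discussed in \cite{BG80}.

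\begin{theorem}\label{jump}
For every $p\geq2$ there is a $\mu$-constant family $(f_t)$ of isolated singularities in $\C^3$ with
\[
\mu^{(2)}(f_0)=p^3+4p^2-p-1,\qquad \mu^{(2)}(f_t)=4p^2-1\quad\text{for small } t\neq0 .
\]
\end{theorem}

\begin{proof}
Give $x,y,z$ the weights $1,p,p+1$. Put $k=p(p+1)$, $u=y^{p+1}-z^p$ and
\[
G_0=u^2+x^ky^{p+1}+x^{2k}.
\]
This polynomial is quasihomogeneous of weight $2k$. In terms of $(\mathsf x,\mathsf y,\mathsf z)=(x^k,y^{p+1},z^p)$, its critical points are given by
\[
\mathsf x(\mathsf y+2\mathsf x)=\mathsf y(2\mathsf y-2\mathsf z+\mathsf x)=\mathsf z(\mathsf y-\mathsf z)=0 .
\]
These equations force $\mathsf x=0$ and $\mathsf y=\mathsf z$. So the critical locus is the closure of the $\C^*$-orbit of $(0,1,1)$. At that point $G_0|_{y=1}$ has an $A_{k-1}$ singularity.

\emph{The family.} Every integer $\geq p(p-1)$ is a non-negative integral combination of $p$ and $p+1$. So for $0\leq j<k$ there is a monomial $\phi_j=x^jy^{\alpha_j}z^{\beta_j}$ of weight $2k$; we take $\phi_0=y^{2p+2}$. Let $G=G_0+\sum_jc_j\phi_j$. Near $x=0$, $z=1$, $c=0$, the equation $\partial_zG(x,1,z)=0$ has a holomorphic solution $z=\zeta(x,c)$, with $\zeta(x,0)=\zeta(0,c)=1$. Put $\psi(x,c)=G(x,1,\zeta(x,c))$. Then
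\[
\psi(x,0)=x^k+x^{2k},\qquad \frac{\partial\psi}{\partial c_j}(x,0)=x^j,\qquad \psi(0,c)=c_0 .
\]
By the implicit function theorem, the equations $\partial_x^i\psi(t,c)=0$, $0\leq i<k$, have a holomorphic solution $c=c(t)$ with $c(0)=0$. Let $G_t$ be the corresponding polynomial. All $k$ zeros of $\psi(\cdot,c(t))$ near $0$ are at $x=t$. Therefore
\begin{equation}\label{c0}
c_0(t)\neq0\quad\text{for small }t\neq0 .
\end{equation}

The function $G_t|_{y=1}$ has an $A_{k-1}$ point with critical value $0$ at $(t,1,\zeta(t,c(t)))$. By Euler's identity, the closure $\Sigma_t$ of the orbit of this point is critical for $G_t$. For small $t$ there is no other non-zero critical orbit. Indeed, by compactness of the weighted projective plane, such an orbit would give a second critical point of $G_t|_{y=1}$ near $(0,1,1)$, contrary to the conservation of the Milnor number $k-1$.

Fix $M>(p+1)^2$ and set $f_t=G_t+y^M$.

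\emph{The Milnor number.} The partial derivatives $\partial_xG_0$ and $\partial_zG_0$ are coprime. So for small $t$ the equations $\partial_xf_t=\partial_zf_t=0$ define a quasihomogeneous complete intersection curve. Its components $K$ are orbit closures. Let $\nu_K$ be the multiplicity of the curve along $K$, and $\sigma_K$ the order of the stabilizer of the orbit. The weighted B\'ezout theorem gives
\[
\sum_K\frac{\nu_K}{\sigma_K}=D:=\frac{(2k-1)(2k-p-1)}{k}.
\]
For $K=\Sigma_t$ we have $\nu_K=k-1$ and $\sigma_K=1$, and $\partial_yf_t=My^{M-1}$ has order $p(M-1)$ on $K$. On every other component $\partial_yG_t\not\equiv0$, so $\partial_yf_t$ has order $(2k-p)/\sigma_K$. Hence
\[
\mu(f_t)=(2k-p)(D-k+1)+p(M-1)(k-1),
\]
which is finite and independent of $t$.

\emph{The plane sections.} Let $\varphi_t(y,z)=f_t(\alpha y+\beta z,y,z)$ with $\alpha\neq0$. Its initial form for the weights $p,p+1$ is $u^2+c_0(t)y^{2p+2}$. For small $t\neq0$ this form is reduced by \eqref{c0}. So $\varphi_t$ is semi-quasihomogeneous and $\mu(\varphi_t)=(2p+1)(2p-1)$.

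For $t=0$ we have $\varphi_0=u^2+E$, where $E$ has initial form $\alpha^ky^{k+p+1}$, of weight $\omega=k(p+1)>2k$. The Milnor number of $\varphi_0$ is the sum of $\ord_y\partial_y\varphi_0$ over the Puiseux roots $z(y)$ of $\partial_z\varphi_0$. The initial form of $\partial_z\varphi_0$ is $-2pz^{p-1}u$, so there are two kinds of roots.

There are $p-1$ roots of order greater than $(p+1)/p$. On each of them $\partial_y\varphi_0$ has order $2p+1$.

There are $p$ roots of order $(p+1)/p$. On each of them the equation $2pz^{p-1}u=\partial_zE$ gives $\ord_yu\geq(\omega-k)/p$. Hence $\ord_yu^2>\omega/p=\ord_yE$, and $\ord_y\varphi_0=\omega/p$. Since $\partial_z\varphi_0$ vanishes on the root, $\ord_y\partial_y\varphi_0=\omega/p-1$.

Altogether, $\mu(\varphi_0)=(p-1)(2p+1)+\omega-p=p^3+4p^2-p-1$.
\end{proof}

\section{Concluding remarks}

The results above restrict the exponent but do not determine it. Theorem \ref{gon} confines $\Lo(f)$ to an explicit finite list, read off from the set of eigenvalues. Constancy in a $\mu$-constant family follows when $\Lo(f_0)$ is the largest number on that list, as in Corollaries \ref{susp} and \ref{iomdin}. We claim neither constancy nor topological invariance beyond this.

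The divisibility in Corollary \ref{order} is special to the largest polar invariant. The germ $xyz+x^4+y^4+z^4$ has $a_1/b_1=3$ and $a_2/b_2=4$, while its characteristic polynomial is $(T^4-1)^3/(T-1)$. The hypothesis $\Lo(f)>1$ is needed too, since $x^2+y^2$ has $\Lo+1=2$ and trivial monodromy.

\end{document}
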